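\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\m}{\mathfrak m}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\underline{\mathrm{Ext}}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hm}{\mathrm{H}_{\mathfrak m}}
\DeclareMathOperator{\CMreg}{CM.reg}
\DeclareMathOperator{\Extreg}{Ext.reg}
\DeclareMathOperator{\Torreg}{Tor.reg}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}

\title[Castelnuovo-Mumford regularity without dualizing complexes]
{Castelnuovo-Mumford Regularity and AS-regular Algebras without Dualizing Complexes}
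\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Noetherian connected graded $k$-algebra. Assuming that
$A$ has a balanced dualizing complex, Dong and Wu showed that the
Koszul AS-regular property is equivalent to the equality of the
Castelnuovo-Mumford regularity and the Ext-regularity on finitely
generated graded modules. We give a short proof which uses only
minimal resolutions and does not need that assumption. The main step
is to split the trivial module off a module of finite projective
dimension. The same step shows that vanishing of the weighted
AS-regularity, for any real weight, implies that $A$ is AS-regular.
\end{abstract}

\maketitle

\section{Introduction}

The regularity of a coherent sheaf on projective space goes back to
Mumford \cite{Mu}. For a graded module $M$ it has two counterparts:
$\CMreg M$ bounds the degrees of the local cohomology of $M$, and
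$\Extreg M$ bounds the degrees of the generators in its minimal free
resolution (Definition \ref{reg}). Eisenbud and Goto \cite{EG} showed
that the two agree over a standard graded polynomial algebra, and
R\"omer \cite{Ro} showed that no other commutative standard graded
algebra has this property. J{\o}rgensen \cite{Jo1,Jo2} compared the
two invariants over non-commutative algebras. Building on his
inequalities, Dong and Wu \cite[Theorem 5.4]{DW} obtained the
following theorem for algebras with a balanced dualizing complex. We
prove it without that hypothesis (Theorem \ref{main}).

\medskip
\noindent{\bf Theorem.} For a Noetherian connected graded $k$-algebra
$A$, the following conditions are equivalent:

(1) $\CMreg M=\Extreg M$ for every finitely generated graded
$A$-module $M$;

(2) $A$ is Koszul and $\CMreg A=0$;

(3) $A$ is Koszul and AS-regular.
\medskip

The difficult part is to reach (3). In \cite{DW} this takes three
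stages. A truncation argument shows that the dualizing complex has
finite projective dimension. The Auslander-Buchsbaum formula and a
spectral sequence then show that $A$ is AS-Gorenstein. Finally, the
local cohomology of the syzygies of $k$ is used to bound the global
dimension. Local duality enters at each stage. The theorem has been
extended to non-Koszul algebras and to weighted regularities by
Kirkman, Won and Zhang \cite{KWZ1,KWZ2}, and to non-connected
algebras by Wu and Yi \cite{WY}. These extensions also assume a
balanced dualizing complex.

Our proof bounds the global dimension directly. Let $d$ be the depth
of $A$. Dualizing the first $d$ steps of the minimal resolution of
$k$ gives a module $C$ of projective dimension at most $d$ which
contains $\Ext^d_A(k,A)$. Condition (2) forces this submodule into
the lowest degree of $C$, so it is a direct summand. Hence $k$ has
finite projective dimension, and the Gorenstein condition follows by
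dualizing once more. This argument gives the following criterion
(Theorem \ref{criterion}), in which $\deg$ denotes the top degree of
a graded vector space.

\medskip
\noindent{\bf Theorem.} A Noetherian connected graded $k$-algebra $A$
of finite depth $d$ is AS-regular provided that
$\deg\Ext^d_A(k,A)+\deg\Tor^A_d(k,k)\le 0$.
\medskip

The only other ingredient is a formula for $\CMreg M$ in terms of
$\Ext_A(k,M)$ (Lemma \ref{socle}), which we prove by a short
induction. No derived categories, spectral sequences or local duality
are needed, and no result of \cite{DW}, \cite{Jo1} or \cite{Jo2} is
used. The criterion also answers a question raised in \cite{KWZ2}
(Proposition \ref{weighted}).

Several ideas below have earlier sources. The formula of Lemma
\ref{socle} is known in the commutative case and in the presence of a
balanced dualizing complex; see \cite{Ng}, \cite[Theorem 1.3]{WY} and
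the references there. The implication (3) $\Rightarrow$ (1) is due to
J{\o}rgensen, and our proof of it is the classical use of the
self-duality of the Koszul complex. The module $C$ is the Auslander
transpose of a syzygy of $k$, a familiar object in local algebra
(see, e.g., \cite{Ot}), and the criterion is related to a theorem of
Dutta \cite{Du} (Remark \ref{dutta}).

\section{Notations and Preliminaries}

We fix a field $k$ and a two-sided Noetherian graded $k$-algebra
$A=\bigoplus_{i\ge0}A_i$ with $A_0=k$. Put $\m=A_{\ge1}$, and regard
$k=A/\m$ as a left and a right module. All modules are graded, and
they are left modules unless we say otherwise. Right modules are
viewed as modules over the opposite algebra $A^{\mathrm o}$. Shifts
are given by $M(n)_j=M_{n+j}$, and $\Hom$ and $\Ext$ denote the
graded Hom and Ext. For a graded vector space $V$ we put
$$\deg V=\sup\{j\mid V_j\ne0\},\qquad \deg 0=-\infty .$$

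The local cohomology functors $\Hm^i$ are the right derived functors
of
$$\Gamma_\m(M)=\{x\in M\mid A_{\ge n}x=0\text{ for some }n\}.$$
We write $\soc M=\{x\in M\mid \m x=0\}\cong\Hom_A(k,M)$, and
$$\depth A=\inf\{i\mid \Ext^i_A(k,A)\neq0\}.$$

We use two standard facts about minimal resolutions. First, a
finitely generated module $M$ has a resolution $F_\cdot$ by finitely
generated free modules with $\partial F_{i+1}\subseteq\m F_i$. For
this resolution,
$$\Tor_i^A(k,M)=F_i/\m F_i,\qquad \Ext^i_A(M,k)=\Hom_k(F_i/\m F_i,k).$$
Consequently $\pd{}_Ak$, $\pd k_A$ and the left and right global
dimensions of $A$ all equal $\sup\{i\mid\Tor^A_i(k,k)\neq0\}$.
Second, every module $M$ has an injective resolution $I^\cdot$ in
which $\ker\partial^i$ is graded essential in $I^i$ for each $i$. An
essential submodule contains the socle, so
\begin{equation}\label{mininj}
\partial(\soc I^i)=0,\qquad \Ext^i_A(k,M)\cong\soc I^i .
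\end{equation}

From now on $P_\cdot$ is the minimal free resolution of ${}_Ak$, and
$(-)^*$ means $\Hom_A(-,A)$ or $\Hom_{A^{\mathrm o}}(-,A)$. By
minimality and induction, $P_i$ is zero in degrees less than $i$. The
algebra $A$ is \emph{Koszul} if every $P_i$ is generated in degree
$i$.

\begin{definition}\label{reg}
The \emph{Castelnuovo-Mumford regularity} of a module $M$ is
$$\CMreg M=\sup_i\,\{\deg\Hm^i(M)+i\}.$$
Its \emph{Ext-regularity} is the infimum of the integers $p$ such
that $\Ext^i_A(M,k)_{<-p-i}=0$ for all $i$.
\end{definition}

For finitely generated $M$, the minimal free resolution gives
\begin{equation}\label{tor}
\Extreg M=\sup_i\,\{\deg\Tor^A_i(k,M)-i\}.
\end{equation}
In particular $\Extreg A=0$, and $\Extreg k=0$ exactly when $A$ is
Koszul.

\begin{definition}\label{AS}
The algebra $A$ is \emph{AS-Gorenstein of type $(d,l)$} if ${}_AA$
and $A_A$ have injective dimension $d<\infty$, and both
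$\Ext^i_A(k,A)$ and $\Ext^i_{A^{\mathrm o}}(k,A)$ are $0$ for
$i\neq d$ and $k(l)$ for $i=d$. It is \emph{AS-regular} if, in
addition, its global dimension is finite.
\end{definition}

\section{Depth and AS-regular algebras}

This section contains the main step in the proof of Theorem
\ref{main}.

\begin{theorem}\label{criterion}
Suppose that $d=\depth A$ is finite and that
$$\deg\Ext^d_A(k,A)+\deg\Tor^A_d(k,k)\le0 .$$
Then $A$ is AS-regular of global dimension $d$.
\end{theorem}

\begin{proof}
Put $E=\Ext^d_A(k,A)$. Since $E\neq0$, we have $P_d\neq0$. Let
$l=\deg\Tor_d^A(k,k)$, the largest degree of a basis element of
$P_d$. Let $C$ be the cokernel of $P_{d-1}^*\to P_d^*$, where
$P_{-1}=0$. As $\Ext^i_A(k,A)=0$ for $i<d$, the sequence
\begin{equation}\label{dual}
0\longrightarrow P_0^*\longrightarrow P_1^*\longrightarrow\cdots
\longrightarrow P_d^*\longrightarrow C\longrightarrow0
\end{equation}
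is a free resolution of the right module $C$. Moreover, $E$ is the
kernel of the induced map $C\to P_{d+1}^*$.

The module $P_d^*$, and hence $C$, is zero in degrees less than $-l$.
By hypothesis, $E$ is zero in degrees greater than $-l$. Thus
$E\subseteq C_{-l}$, and $E\cong k_A(l)^r$ for some $r\geq1$. Choose
a vector space complement $V$ of $E$ in $C_{-l}$. Then
$V\oplus C_{>-l}$ is a submodule of $C$ complementary to $E$.
Therefore $k_A(l)$ is a direct summand of $C$, and
$\pd k_A\le\pd C\le d$. It follows that $P_i=0$ for $i>d$ and that $A$
has global dimension $d$.

Since $P_{d+1}=0$, we have $C=E$, so \eqref{dual} resolves
$k_A(l)^r$. Dualizing this resolution returns $P_\cdot$. Hence
$\Ext^i_{A^{\mathrm o}}(k(l),A)^r$ is $k$ for $i=d$ and $0$
otherwise. This forces $r=1$, and so the conditions on Ext in
Definition \ref{AS} hold on both sides. They show that the injective
dimensions of ${}_AA$ and $A_A$ are at least $d$, and the global
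dimension bounds both by $d$.
\end{proof}

As a special case we recover the main result of \cite[Section 4]{DW}.

\begin{corollary}
If $A$ is Koszul and AS-Gorenstein of type $(d,d)$, then $A$ is
AS-regular.
\end{corollary}

\begin{proof}
The depth is $d$, and the two degrees in Theorem \ref{criterion} are
$-d$ and $d$.
\end{proof}

\begin{remark}\label{dutta}
In the proof of Theorem \ref{criterion}, a non-zero element of $E$ is
represented by a surjection $P_d\to A(-l)$ which kills
$\partial P_{d+1}$. So the $d$-th syzygy of $k$ has a free summand.
Dutta \cite[Corollary 1.3]{Du} proved that a commutative Noetherian
local ring is regular if some syzygy of its residue field has a
non-zero free summand. We do not use his result.
\end{remark}

\section{Castelnuovo-Mumford regularity and AS-regular algebras}

To apply Theorem \ref{criterion}, we first express
Castelnuovo-Mumford regularity without local cohomology.

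\begin{lemma}\label{socle}
For every module $M$,
$$\CMreg M=\sup_i\,\{\deg\Ext^i_A(k,M)+i\}.$$
\end{lemma}

\begin{proof}
Let $I^\cdot$ be a minimal injective resolution of $M$. The complex
$J^\cdot=\Gamma_\m(I^\cdot)$ has cohomology $\Hm^i(M)$, and
$\soc J^i=\soc I^i$. If $x\in J^i$ is non-zero and homogeneous, then
$Ax$ has a top non-zero component, and this component lies in the
socle. So by \eqref{mininj},
\begin{equation}\label{top}
\deg J^i=\deg\soc J^i=\deg\Ext^i_A(k,M).
\end{equation}
Since $\Hm^i(M)$ is a subquotient of $J^i$, the inequality $\le$
follows.

Conversely, let $p\ge\CMreg M$ be an integer. We show that
$\deg J^i\le p-i$ by induction on $i$, starting from $J^{-1}=0$. Let
$x\in\soc J^i$ be homogeneous of degree $j>p-i$. It is a cocycle by
\eqref{mininj}, and $\Hm^i(M)_j=0$, so $x=\partial y$ with
$y\in J^{i-1}_j$. By induction $\deg J^{i-1}\le p-i+1\le j$, whence
$\m y=0$. Now \eqref{mininj} gives $x=\partial y=0$. Thus
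$\deg J^i\le p-i$ by \eqref{top}.
\end{proof}

We can now prove the theorem of Dong and Wu.

\begin{theorem}\label{main}
For a Noetherian connected graded $k$-algebra $A$, the following
conditions are equivalent:

(1) $\CMreg M=\Extreg M$ for every finitely generated graded
$A$-module $M$;

(2) $A$ is Koszul and $\CMreg A=0$;

(3) $A$ is Koszul and AS-regular.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). Taking $M=A$ gives $\CMreg A=0$. Next,
$\deg\Ext^i_A(k,k)\le-i$ for all $i$, with equality for $i=0$, so
$\CMreg k=0$ by Lemma \ref{socle}. Taking $M=k$ gives $\Extreg k=0$,
that is, $A$ is Koszul.

(2) $\Rightarrow$ (3). By Lemma \ref{socle},
$\sup_i\{\deg\Ext^i_A(k,A)+i\}=0$. Hence $d=\depth A$ is finite and
$\deg\Ext^d_A(k,A)\le-d$. As $A$ is Koszul,
$\deg\Tor^A_d(k,k)\le d$. Theorem \ref{criterion} applies.

(3) $\Rightarrow$ (1). Let $d=\pd{}_Ak$. By minimality,
$\Ext^d_A(k,A)$ maps onto $P_d^*/P_d^*\m$, which is non-zero and lies
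in degree $-d$. So $A$ is of type $(d,d)$, and $P_\cdot^*$ is a free
resolution of $k_A(d)$ with $P_i^*$ in homological degree $d-i$.
Since $\Hom_A(P_\cdot,M)\cong P_\cdot^*\otimes_AM$, we obtain
$$\Ext^i_A(k,M)\cong\Tor^A_{d-i}(k,M)(d)\qquad(i\in\mathbb Z).$$
Therefore
$$\deg\Ext^i_A(k,M)+i=\deg\Tor^A_{d-i}(k,M)-(d-i).$$
Take the supremum over $i$. The left side gives $\CMreg M$ by Lemma
\ref{socle}, and the right side gives $\Extreg M$ by \eqref{tor}.
\end{proof}

Theorem \ref{criterion} does not require $A$ to be Koszul, and it
involves only one homological degree. It therefore applies equally to
the weighted regularities of \cite{KWZ2}. For a real number $\xi$,
these are
\begin{align*}
\CMreg_\xi A&=\sup_i\,\{\deg\Hm^i(A)+\xi i\},\\
\Torreg_\xi k&=\sup_i\,\{\deg\Tor^A_i(k,k)-\xi i\},
\end{align*}
and their sum is called the $\xi$-AS-regularity of $A$.

\begin{proposition}\label{weighted}
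Let $\xi\in\mathbb R$. If $\CMreg_\xi A$ and $\Torreg_\xi k$ are
finite and their sum is at most $0$, then $A$ is AS-regular.
\end{proposition}

\begin{proof}
Take $J^\cdot$ as in the proof of Lemma \ref{socle}, with $M=A$. It
is non-zero because $\CMreg_\xi A\ne-\infty$. By \eqref{top},
$d=\depth A$ is finite and $J^i=0$ for $i<d$. So $\Hm^d(A)$ is the
kernel of $J^d\to J^{d+1}$, and it contains $\Ext^d_A(k,A)$ by
\eqref{mininj}. Hence
$$\deg\Ext^d_A(k,A)+\deg\Tor^A_d(k,k)
\le(\CMreg_\xi A-\xi d)+(\Torreg_\xi k+\xi d)\le0,$$
and Theorem \ref{criterion} applies.
\end{proof}

\begin{remark}
For algebras with a balanced dualizing complex, vanishing of the
$\xi$-AS-regularity was shown to imply that $A$ is AS-regular when
$\xi=1$ in \cite[Theorem 0.8]{KWZ1}, and when $\xi\le1$ or $A$ is
Cohen-Macaulay in \cite[Theorem 0.6]{KWZ2}. After the latter theorem
the authors ask whether the restriction $\xi\le1$, or the
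Cohen-Macaulay hypothesis, can be dropped. Proposition \ref{weighted}
shows that both can. Their definition of an AS-regular algebra also
requires finite Gelfand-Kirillov dimension, which holds for every
Noetherian connected graded algebra of finite global dimension
\cite{SZ}.
\end{remark}

\end{document}
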